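\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cu}{\mathcal{C}u\,}
\newcommand{\Th}{\mathcal{T}h\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sect}[1]{\par\vspace{10pt}{\bf #1.}\ \ }
\newcommand{\thm}[1]{\par\medskip\noindent{\bf Theorem #1.}\ \ }

\begin{document}

\title{A remark on the Cuntz and Thomsen semigroups in stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Ciuperca and Elliott which computes the Thomsen semigroup of a
C*-algebra of stable rank one from its Cuntz semigroup. The main step is to make the spectral projections of two
positive elements interlace exactly, by finitely many unitary conjugations. Together with Riesz interpolation,
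the same step shows that the Ciuperca--Elliott isomorphism is an isometry.
\end{abstract}

\sect{1}In [2], Ciuperca and Elliott related the invariants of Cuntz ([4]) and of Thomsen ([15]). They proved
that the maps from $\rC_0(]0,1])$ to a stable C*-algebra of stable rank one correspond, up to approximate unitary
equivalence, to the morphisms between the Cuntz semigroups. They also compared the distance $d_U$ between unitary
orbits with an order-theoretic distance $d_W$, obtaining $d_W\le d_U\le 8d_W$. In [11], Robert and Santiago gave a
shorter proof, for a larger class of algebras and with the constant $4$. Theirs is the simplest earlier proof
known to us.

Both proofs compare the spectral subspaces of two positive elements alternately, starting from the smallest. A
partial equivalence is extended one level at a time. The extension is only approximate, so each step disturbs the
previous ones, and most of the work lies in an extension lemma and in the control of the resulting errors.

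This note keeps the alternation but starts from the largest subspace. Each step is then a conjugation inside a
hereditary subalgebra which is already in place, and it preserves the earlier inclusions exactly. There is
nothing to extend and no error to control. The spectral projections of the two elements end up in a single chain,
and the inequality $d_U\le 3d_W$ can be read off (see Theorems 4.1 and 6.1).

The other parts of the proof are versions of known arguments, credited where they occur, and they are given in
full. We assume only the elementary facts listed in Section 3 and Rellich's theorem on matrix functions of one
variable. Hilbert modules and the computation of the Cuntz semigroup of the interval are not needed.

Section 10 is a supplement to the proof. It shows that $d_U=d_W$, a possibility left open in [2].

\sect{2}We first fix notation for the Thomsen semigroup. For a C*-algebra $D$, let $D^\sim$ be $D$ with a new
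unit adjoined, and for $a,b\in D_+$ put
$$d_U(a,b)=\inf\{\|a-ubu^*\| : u\in D^\sim \text{ unitary}\}.$$
A homomorphism $\rC_0(]0,1])\to D$ has the form $f\mapsto f(a)$ for a unique positive contraction $a\in D$, and
approximate unitary equivalence is the relation $d_U=0$. Thus the Thomsen semigroup $\Th A$ is the set of positive
contractions of $A\otimes\K$ modulo this relation. Its metric is $d_U$, its addition is direct sum, and the
endomorphisms of $\rC_0(]0,1])$ act on it on the right by composition.

\sect{3}For positive elements $c$ and $d$ of a C*-algebra, write $c\precsim d$ if $c$ is a limit of elements
$xdx^*$, and let $\her(d)$ be the hereditary sub-C*-algebra generated by $d$. The Cuntz semigroup $\Cu D$
consists of the classes $[c]$ of positive elements of $D\otimes\K$, ordered by $\precsim$ and added by direct sum.
One writes $x\ll y$ if every increasing sequence with supremum at least $y$ has a term at least $x$. Morphisms
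preserve zero, addition, order, $\ll$, and suprema of increasing sequences ([3]). The following facts are standard
and hold in every C*-algebra (see [3], [13], or the survey [6]).

\begin{itemize}
\item[(a)] If $c\in\her(d)_+$ then $c\precsim d$. One has $[(x^*x-t)_+]=[(xx^*-t)_+]$ for $t\ge0$, and
$[c+d]\le[c]+[d]$, with equality if $cd=0$. For elements of a hereditary subalgebra, $\precsim$ has the same
meaning in the subalgebra as in the whole algebra.

\item[(b)] One has $[(c-\eps)_+]\ll[c]$ for $\eps>0$, and $[c]$ is the supremum of these classes.

\item[(c)] If $c\precsim d$, and $f\ge0$ is a continuous function vanishing near $0$, then $f(c)=x^*x$ for some
$x$ with $xx^*\in\her(d)$.
\end{itemize}

\noindent We shall also use that stable rank one passes from $D$ to $D^\sim$, to $D\otimes\K$, and to hereditary
subalgebras. Note that, for self-adjoint $h$ and $k$,
\begin{equation}\label{mono}
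h\le k\quad\Longrightarrow\quad h_+\precsim k_+,
\end{equation}
since $h_+^3=h_+hh_+\le h_+k_+h_+$.

Let $X$ be $]0,1]$ or $[0,1]$. For an open set $U\subseteq\mathbb R$, let $1_U\in\Cu\rC_0(X)$ be the class of a
positive function which is non-zero exactly on $U\cap X$, and put $e_t=1_{]t,\infty[}$. By (b) and compactness,
$U\mapsto 1_U$ takes unions of increasing sequences to suprema. Also, $e_t\ll e_s$ for $s<t$, provided that
$s\ge0$ if $X={]0,1]}$. For morphisms $\varphi,\psi:\Cu\rC_0(X)\to\Cu D$, the distance introduced in [2] is
$$d_W(\varphi,\psi)=\inf\{r\ge0:\ \varphi e_{t+r}\le\psi e_t\ \text{ and }\ \psi e_{t+r}\le\varphi e_t\
\text{ for all }t\ge0\}.$$
It involves only the order of $\Cu D$. We allow either argument to be an element $a\in D_+$, of any norm, with
$[(a-t)_+]$ in place of $\varphi e_t$. Clearly $d_W$ is a pseudometric, and
$d_W(\lambda a,\lambda b)=\lambda d_W(a,b)$ for $\lambda>0$. By (b), $d_W$ vanishes exactly when the two families
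of classes agree for all $t\ge0$.

\sect{4}Put $B=A\otimes\K$, and identify $\Cu A=\Cu B$ with its image in $\Cu B^\sim$. Approximately unitarily
equivalent homomorphisms induce the same morphism, so there are natural maps
\begin{align}
\Th A&\longrightarrow\Hom(\Cu\rC_0(]0,1]),\Cu A),\label{nonunital}\\
\Th A&\longrightarrow\Hom_1(\Cu\rC([0,1]),\Cu B^\sim),\label{unital}
\end{align}
where $\Hom_1$ denotes the morphisms taking $[1]$ to $[1]$. Theorem 4.1 of [2] is stated for the second map, and
the addendum to [2] treats the first. In [2] the elements of $\Hom_1$ are tacitly taken to restrict to morphisms
into $\Cu A$, that is, to satisfy $\varphi e_0\in\Cu A$. (This excludes, for example, the morphism induced by
$f\mapsto f(1)1$.) Such morphisms are added by adding their restrictions. The following statement contains both
forms of the theorem, and also accounts for the remaining elements of $\Hom_1$.

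\thm{4.1}{\it Let $A$ be a C*-algebra of stable rank one.

{\rm (i)} The map \eqref{nonunital} is a semigroup isomorphism and commutes with the right actions of the
endomorphisms of $\rC_0(]0,1])$. On its codomain $d_W$ is a metric, and
$$d_W\le d_U\le 3d_W.$$

{\rm (ii)} The functor $\Cu$ gives a bijection from the approximate unitary equivalence classes of unital
homomorphisms $\rC([0,1])\to B^\sim$ onto $\Hom_1(\Cu\rC([0,1]),\Cu B^\sim)$. This bijection commutes with the
actions of the unital endomorphisms of $\rC([0,1])$ and satisfies the same inequalities. It takes $\Th A$ onto
the set of $\varphi$ with $\varphi e_0\in\Cu A$, and restriction identifies this set with the codomain of
\eqref{nonunital}.}

\begin{proof}
We use Theorems 6.1, 7.1, and 9.1, below. Let $D$ be any C*-algebra of stable rank one, and let $a,b\in D_+$.

If $\|a-b\|\le r$, then $a-t-r\le b-t$, and so $(a-t-r)_+\precsim(b-t)_+$ by \eqref{mono}. By symmetry and unitary
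invariance, $d_W(a,b)\le d_U(a,b)$.

Suppose that $d_W(a,b)<1$. By functional calculus, round $a$ to the nearest odd integer and $b$ to the nearest
even integer. This moves each of them by at most $1$. By Theorem 6.1, after a unitary conjugation the two rounded
elements are within distance $1$. Hence $d_U(a,b)\le3$. By scaling, $d_U\le3d_W$ on $D_+$.

Now let $\varphi:\Cu\rC_0(X)\to\Cu D$ be a morphism with $\varphi e_0\le[d]$ for some $d\in D_+$. For $n=2^m$,
apply Theorem 7.1 to the chain $\varphi e_0\gg\varphi e_{1/n}\gg\varphi e_{2/n}\gg\cdots$ and divide by $n$. This
gives a positive contraction $a_m\in D$ such that
$$\varphi e_{(k+1)/n}\le[(a_m-t)_+]\le\varphi e_{k/n}\qquad\text{for }\ k/n\le t<(k+1)/n,\quad k\ge0.$$
Thus $d_W(a_m,\varphi)\le2^{-m}$, and so $d_U(a_m,a_{m+1})<5\cdot2^{-m}$. After conjugating the elements $a_m$
one by one, we may suppose that they converge in norm, to $a$ say. Since
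$d_W(a,\varphi)\le\|a-a_m\|+2^{-m}$ for every $m$,
\begin{equation}\label{realize}
[(a-t)_+]=\varphi e_t\qquad(t\ge0).
\end{equation}

For (i), take $D=B$ and $X={]0,1]}$. Every class in $\Cu B$ is represented in $B$, so \eqref{realize} can be
solved for every $\varphi$. By Theorem 9.1, a morphism is determined by its values on the classes $e_t$. Hence
$\varphi$ is induced by $f\mapsto f(a)$, and $d_W$ is a metric. Injectivity follows from $d_U\le3d_W$. The map is
additive because both additions come from direct sum, and it commutes with the actions because $\Cu$ is a functor.

For (ii), argue in the same way with $D=B^\sim$, $X=[0,1]$, and $d=1$. For $t<0$ both sides of \eqref{realize}
equal $[1]$, so Theorem 9.1 again applies. As $B$ is an ideal, $a$ belongs to $B$ exactly when $\varphi e_0=[a]$
belongs to $\Cu A$. In that case $\varphi$ restricts to the image of $a$ under \eqref{nonunital}. Since $d_U$ on
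$B_+$ is the same whether computed for $B$ or for $B^\sim$, the last assertion follows from (i).
\end{proof}

\sect{5}Stable rank one enters only through the following statement about a single pair of elements, due to
R\o rdam (Proposition 2.4 of [13]). The proof is a condensed form of the polar decomposition argument of R\o rdam
and Pedersen ([12], [10]).

\thm{5.1}{\it Let $D$ have stable rank one, let $c\precsim d$ in $D_+$, and let $\eps>0$. There is a unitary
$u\in D^\sim$ with $u(c-\eps)_+u^*\in\her(d)$.}

\begin{proof}
Put $h=(c-\eps)_+^{1/2}$. Choose positive contractions $f$ and $g$, functions of $c$ vanishing near $0$, with
$fg=g$ and $gh=h$. By (c), $f=x^*x$ with $xx^*\in\her(d)$. Choose an invertible $y\in D^\sim$ with $\|y-x\|<1$,
and put
$$z=(1+(y-x)x^*)^{-1}y,\qquad \nu=g(x^*z-1).$$
From $(1+(y-x)x^*)xg=yg$ we get $zg=xg$. Hence $\nu g=0$, so $\nu^2=0$, and $w=z(1-\nu)=z-x\nu$ is invertible.
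Moreover,
$$wh=xh,\qquad hx^*w=hx^*z-h(x^*z-1)=h.$$
Therefore $w^*wh=w^*xh=h$, and the unitary $u=w|w|^{-1}$ satisfies $uh=wh=xh$. So $uh^2u^*=xh^2x^*\in\her(d)$.
\end{proof}

\sect{6}We come to the main step. Define Borel functions on $[0,\infty[$ by
$$\rho_0=1+2\sum_{k=2,4,\dots}\chi_{]k,\infty[},\qquad \rho_1=2\sum_{k=1,3,\dots}\chi_{]k,\infty[}.$$
They round to the nearest odd and the nearest even integer, so $|\rho_i(t)-t|\le1$. They will be applied to
elements of $D_+$ in the bidual of $D^\sim$. (Correction by a unitary from a hereditary subalgebra is a familiar
device; see [3] and [9]. The point here is the order in which the corrections are made.)

\thm{6.1}{\it Let $D$ have stable rank one and let $a,b\in D_+$. Write $c_k=a$ for even $k$ and $c_k=b$ for odd
$k$. Suppose that, for some $0<\eps\le1$,
$$(c_{k+1}-k-1+\eps)_+\precsim(c_k-k)_+\qquad(k=0,1,2,\dots),$$
as is the case if $d_W(a,b)<1$. Then $\|\rho_0(a)-u\rho_1(b)u^*\|\le1$ for some unitary $u\in D^\sim$.}

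\begin{proof}
We are free to replace $a$ and $b$ by unitary conjugates. Put $H_{-1}=D$ and $H_k=\her((c_k-k)_+)$ for $k\ge0$.
Let us arrange that
$$H_{-1}\supseteq H_0\supseteq H_1\supseteq H_2\supseteq\cdots.$$
Suppose that these inclusions hold as far as $H_k$, where $k\ge0$. Both $(c_k-k)_+$ and $(c_{k+1}-k-1+\eps)_+$
lie in $H_{k-1}$, the latter because $c_{k+1}=c_{k-1}$. Theorem 5.1, applied in $H_{k-1}$, gives a unitary
$v\in H_{k-1}+\mathbb C1$ with $vH_{k+1}v^*\subseteq H_k$. Conjugate by $v$ whichever of $a$ and $b$ is
$c_{k+1}$. This changes none of $H_0,\dots,H_k$: those which are defined by the conjugated element contain
$H_{k-1}$, and so are normalized by $v$. The inclusions now hold as far as $H_{k+1}$. Since $H_k=0$ for large
$k$, finitely many steps suffice.

The support projections $p_k=\chi_{]k,\infty[}(c_k)$ of the algebras $H_k$ now decrease. Hence
$q=(p_1-p_2)+(p_3-p_4)+\cdots$ is a projection, and $\rho_0(a)-\rho_1(b)=1-2q$ has norm one.
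\end{proof}

\sect{7}A finite chain of classes can be realized in any C*-algebra. As in [2], we add up contractions each of
which is a unit for the next. (For another construction see Section 3.2 of [11].)

\thm{7.1}{\it Let $D$ be a C*-algebra, let $d\in D_+$, and let $[d]\ge x_0\gg x_1\gg\cdots$ in $\Cu D$, with
$x_n=0$. There is $a\in D_+$ with $\|a\|\le n$ such that
$$x_{k+1}\le[(a-t)_+]\le x_k\qquad\text{for }\ k\le t<k+1,\quad k=0,1,2,\dots.$$}

\begin{proof}
Put $d_0=d$, and suppose that $d_k\in D_+$ has been chosen with $x_k\le[d_k]$. Write $x_k=[z]$, and choose
$\eps>0$ with $x_{k+1}\le[(z-2\eps)_+]$. By (c), $(z-\eps)_+=y^*y$ with $w=yy^*\in\her(d_k)\subseteq D$. Put
$$c_k=\min(w/\eps,1),\qquad d_{k+1}=(w-\eps)_+.$$
Both lie in $\her(d_k)$, and $c_kd_{k+1}=d_{k+1}$. By (a), $x_{k+1}\le[d_{k+1}]$ and $[c_k]\le x_k$.

It follows that $c_kc_j=c_j$ for $j>k$, and that $c_k=0$ for $k\ge n$. Put $a=\sum c_k$. Computing in the
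commutative algebra generated by the $c_k$, we find that for $k\le t<k+1$,
$$(a-t)_+=(c_k-(t-k))_++c_{k+1}+c_{k+2}+\cdots.$$
This element lies in $\her(c_k)$ and majorizes a strictly positive multiple of $d_{k+1}$.
\end{proof}

\sect{8}The next result is the cancellation theorem of R\o rdam and Winter (Theorem 4.3 of [14]), which is quoted
in [2]. We recall their argument, as it needs only Theorem 5.1.

\thm{8.1}{\it If $D$ has stable rank one and $x+z\ll y+z$ in $\Cu D$, then $x\le y$.}

\begin{proof}
We may suppose that $D$ is stable, and write $x=[a]$, $y=[b]$, $z=[c]$ with $a,b,c\in D_+$. For some $\delta>0$,
$x+[c]\le y+[(c-\delta)_+]$. In $D^\sim$, the element $(\delta-c)_+$ is orthogonal to $(c-\delta)_+$, and its sum
with $c$ is invertible. Adding its class to both sides gives $x+[1]\le y+[1]$. That is, $a+p\precsim b+p$ in
$\mathrm M_2(D^\sim)$, where $a$ and $b$ occupy the first corner and $p=0\oplus1$.

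Let $0<\eps<1$. By Theorem 5.1, some unitary conjugates $(a-\eps)_+$ and $p$ to orthogonal elements $a'$ and $p'$
of $H=\her(b+p)$. By Theorem 5.1 applied in $H$, there is a unitary $v\in H^\sim$ with $vpv^*\le p'$. Then
$v^*a'v$ lies in $H$ and is orthogonal to $p$, so it lies in $\her(b)$. Thus $(a-\eps)_+\precsim b$ for every
such $\eps$, and $x\le y$.
\end{proof}

\sect{9}The following result completes the proof of Theorem 4.1. Its first half is the argument of the addendum
to [2]. For the second half we use Rellich's theorem ([8], Chapter II, Section 6): a self-adjoint matrix whose
entries are polynomials in $t\in[0,1]$ is diagonalized by a unitary matrix depending continuously on $t$.

\thm{9.1}{\it Let $D$ have stable rank one, and let $X$ be $]0,1]$ or $[0,1]$. Two morphisms
$\varphi,\psi:\Cu\rC_0(X)\to\Cu D$ which agree on every $e_t$ are equal.}

\begin{proof}
Let $s<s'<t'<t$, with $s\ge0$ if $X={]0,1]}$. By (a) and (b),
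$$1_{]s',t'[}+e_{t'}\le e_{s'}\ll e_s\le1_{]s,t[}+e_{t'}.$$
Since $\varphi$ and $\psi$ agree on $e_s$ and $e_{t'}$, Theorem 8.1 gives
$\varphi(1_{]s',t'[})\le\psi(1_{]s,t[})$. By taking suprema, and by symmetry, they agree on $1_{]s,t[}$. Every
open subset of $X$ is a countable disjoint union of sets ${]s,t[}\cap X$. So they agree on every $1_U$, and hence
on the class of every positive diagonal matrix over $\rC_0(X)$.

Let $c\in(\rC_0(X)\otimes\K)_+$ and $\eps>0$. Choose a finite self-adjoint matrix $T$ over $\rC_0(X)$, with
polynomial entries, such that $\|c-T\|\le\eps$. By Rellich's theorem and (a), $(T-\eps)_+$ has the class of a
diagonal matrix. By \eqref{mono},
$$\varphi[(c-2\eps)_+]\le\varphi[(T-\eps)_+]=\psi[(T-\eps)_+]\le\psi[c].$$
Hence $\varphi[c]\le\psi[c]$, and by symmetry $\varphi=\psi$.
\end{proof}

\sect{10}It is remarked in [2] that the map of Theorem 4.1 might be an isometry. The equality $d_U=d_W$ is known
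for various special classes of algebras (see [11], [7], and the references there). Elliott and Liu ([5]) proved
it, using Riesz interpolation, for algebras of stable rank one and real rank zero. As far as we know, the general
case is new.

We shall use one further result, due to Antoine, Perera, Robert, and Thiel (Theorem 3.5 of [1]): if $D$ has stable
rank one and $x_i\le y_j$ in $\Cu D$ for $i,j=1,2$, then there is $z$ with $x_i\le z\le y_j$ for $i,j=1,2$. This
allows us to join two elements by a sequence of steps of the kind in Theorem 6.1. The cost of rounding is then
paid only at the two ends.

\thm{10.1}{\it If $D$ has stable rank one, then $d_U(a,b)=d_W(a,b)$ for all $a,b\in D_+$. In particular, the
bijections of Theorem 4.1 are isometries.}

\begin{proof}
Adjoining a unit changes neither distance, so suppose that $D$ is unital. For real $t$ put $\alpha_t=[(a-t)_+]$
and $\beta_t=[(b-t)_+]$. These classes are at most $[1]$, and equal $[1]$ for $t<0$. Congruences between
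integers, and the subscript of $\rho$, are taken modulo $2$.

Let $i$ and $m\ge1$ be integers, let $0<\eps\le1$, and suppose that
\begin{equation}\label{link}
\beta_{k+m-\eps}\le\alpha_k\quad(k\equiv i),\qquad\alpha_{k+m-\eps}\le\beta_k\quad(k\equiv i+m).
\end{equation}
We claim that $\|\rho_i(a)-u\rho_{i+m}(b)u^*\|\le m$ for some unitary $u$. For $m=1$ this is Theorem 6.1, with $a$
and $b$ interchanged if $i$ is odd.

Let $m\ge2$. For each $k\equiv i+1$, by \eqref{link} and interpolation there is $z_k$ with
$$\alpha_{k+1-\eps},\ \beta_{k+m-1-\eps}\ \le\ z_k\ \le\ \alpha_{k-1},\ \beta_{k+1-m}.$$
By (b) there is then $z_{k+1}$ with
$$\alpha_{k+1-\eps/2},\ \beta_{k+m-1-\eps/2}\ \le\ z_{k+1}\ \ll\ z_k.$$
Since $z_{k+2}\le\alpha_{k+1}\ll z_{k+1}$, we have $[1]\ge z_0\gg z_1\gg\cdots$, and this chain is eventually
zero. Let $h$ be the element given by Theorem 7.1, and put $c=(h-\frac12)_+$ and $\gamma_t=[(c-t)_+]$. Then
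$z_{k+1}\le\gamma_k$ for $k\ge0$, and $\gamma_{k-1/2}\le z_k$ for $k\ge1$. Hence, for all $k\equiv i+1$,
$$\alpha_{k+1-\eps/2},\ \beta_{k+m-1-\eps/2}\ \le\ \gamma_k,\qquad
\gamma_{k-\eps/2}\ \le\ \alpha_{k-1},\ \beta_{k+1-m}.$$
(For the values of $k$ not covered, the right-hand sides are $[1]$.) These are the conditions \eqref{link} for the
pair $(a,c)$ with parameters $(i,1,\eps/2)$, and for the pair $(c,b)$ with parameters $(i+1,m-1,\eps/2)$. The
claim follows by induction and the triangle inequality, with $\rho_{i+1}(c)$ as the middle term.

If $m$ is the least integer greater than $d_W(a,b)$, then \eqref{link} holds for small $\eps$, and so
$d_U(a,b)\le m+2\le d_W(a,b)+3$. Apply this to $\lambda a$ and $\lambda b$, divide by $\lambda$, and let
$\lambda\to\infty$. This gives $d_U\le d_W$, and the reverse inequality was proved in Section 4.
\end{proof}

\end{document}
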